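\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cof}{\mathrm{cof}}
\DeclareMathOperator{\ModCat}{ModCat}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
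\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{Realizing biCartesian fibrations by model fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Harpaz and Prasma, the Grothendieck construction of a proper relative diagram of model categories is a model fibration, and presents a biCartesian fibration of $\infty$-categories. We determine exactly which fibrations are obtained in this way: over any model category, they are \textbf{all} the biCartesian fibrations with locally small, complete and cocomplete fibers. No presentability or accessibility is assumed. It follows that the properness hypothesis can always be arranged without changing the underlying diagram of $\infty$-categories. It also follows that every locally small bicomplete $\infty$-category underlies a model category, and that every adjunction between such $\infty$-categories underlies a Quillen adjunction. Factorizations in model categories are not required to be functorial.
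\end{abstract}

\tableofcontents

\section{Introduction}

A diagram of model categories and Quillen adjunctions determines a diagram of $\infty$-categories and adjunctions, and hence a biCartesian fibration. Harpaz and Prasma~\cite{HP} showed how to construct this fibration without leaving the world of model categories. Let $\M$ be a model category and let $\F:\M\to\ModCat$ be a functor which is \textbf{relative} and \textbf{proper} (see \S\ref{ss:model}). They prove that $\int_\M\F$ carries a model structure, that it presents the unstraightening of the induced functor $\F_\infty:\M_\infty\to\Cat_\infty$, and that $\F\mapsto\int_\M\F$ identifies proper relative functors with \textbf{model fibrations} over $\M$.

This leaves open how much of the $\infty$-categorical correspondence is captured. There are three possible obstructions. A fiber might not underlie any model category. A coherent diagram might not come from a pseudo-functor on the large category $\M$. Finally, such a pseudo-functor might fail to be proper, and then its Grothendieck construction may have no model structure at all with the expected weak equivalences (Example~\ref{e:none}).

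Our main result, Theorem~\ref{t:main}, is that all three can always be overcome. For every model category $\M$, a functor $\M_\infty\to\Cat_\infty$ comes from a proper relative functor $\M\to\ModCat$ \textbf{if and only if} it takes objects to locally small bicomplete $\infty$-categories and morphisms to left adjoints. Thus model fibrations over $\M$ present precisely the biCartesian fibrations over $\M_\infty$ with locally small bicomplete fibers. When $\M$ is a point, this characterizes the $\infty$-categories which underlie model categories. To our knowledge this case is already new.

The main difficulty is the absence of generators. Small presheaves on a suitable large category provide factorizations into a cofibration and a trivial fibration, but no small object argument is available for the other factorization. Given $X\to Y$, one can build a transfinite tower of fibrations over $Y$ which, as a pro-object, has the homotopy type of $X$. Its limit may however have a different homotopy type. We therefore \textbf{enlarge the category} by new cells which represent the pro-object. This corrects the limit of the tower, and it changes neither the limits of smaller diagrams nor the fibrations constructed so far. Treating all maps in turn, with longer and longer towers, we arrive at a model category.

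\subsection{Relation to other works}

Model structures on Grothendieck constructions go back to Roig~\cite{Roi} and Stanculescu~\cite{Sta}. Cagne and Melli\`es~\cite{CM} extended these works and~\cite{HP} by giving necessary and sufficient conditions for the model structures on the base and fibers of a \emph{given} bifibration to assemble into one on the total category. Here only the $\infty$-categorical fibration is given, and the fibers themselves have to be constructed.

The realization results we know of are either presentable or one-sided. Presentable $\infty$-categories are those which underlie combinatorial model categories (see \cite[A.3.7.6]{HTT}), and Pavlov~\cite{Pav} promoted this to an equivalence of homotopy theories. Szumi{\l}o~\cite{Szu} showed that cocomplete $\infty$-categories correspond to cofibration categories. Model structures on small presheaves were introduced by Chorny and Dwyer~\cite{CD}. Biedermann and Chorny~\cite{BC} localize them under hypotheses of Bousfield--Friedlander type, which are not available here.

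Several ingredients of the proof are borrowed. The use of presheaves and cosimplicial objects follows Dugger~\cite{Dug}, and the small object argument with solution sets is Chorny's~\cite{Cho}. The tower in \S\ref{ss:factor} is a variant of those of Fakir~\cite{Fak}, Dror--Dwyer~\cite{DD} and Cassidy--H\'ebert--Kelly~\cite{CHK}. The categories in \S\ref{ss:towers} are instances of the bigluing construction studied by Shulman~\cite{Shu}. The idea of treating a limit as a new generator for colimits was suggested by Joyal's free bicompletions~\cite{Joy}.

\subsection{Future work}

We leave two questions unanswered.
\begin{enumerate}
\item The definition of a model category in \cite[\S2.5]{HP} asks for functorial factorizations, whereas Quillen's definition and the definition of a model fibration in \cite[\S5]{HP} do not. We do not obtain functorial factorizations. Can they always be arranged?
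\item We prove existence of presentations, not uniqueness. Are any two presentations of the same fibration connected by a zigzag of Quillen equivalences?
\end{enumerate}

\subsection{Organization}

Conventions and quoted results are collected in \S\ref{s:prelim}. In \S\ref{s:main} we state the main theorem and construct a category of presheaves from which the proof starts. In \S\ref{s:attach} we describe how to enlarge this category and what survives the enlargement. The proof is completed in \S\ref{s:structures}. Consequences and a counterexample appear in \S\ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

We fix an inaccessible cardinal $\kappa$, and \textbf{small} means of size less than $\kappa$. Categories and $\infty$-categories are assumed to be \textbf{locally small}, with at most $\kappa$ objects up to equivalence, and $\Cat_\infty$ consists of such $\infty$-categories. The only exceptions are $\Cat_\infty$, $\ModCat$ and auxiliary functor categories, which live in a larger universe. \textbf{Bicomplete} means having all small limits and colimits.

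\subsection{Model categories and model fibrations}\label{ss:model}

A model category is a bicomplete category with a model structure whose factorizations need not be functorial. We write $\M_\infty$ for the $\infty$-categorical localization of $\M$ at its weak equivalences. A functor $\F:\M\to\ModCat$ is a pseudo-functor assigning to each $f:A\to B$ a Quillen adjunction $f_!:\F(A)\rightleftarrows\F(B):f^*$. It is \textbf{relative} if this is a Quillen equivalence whenever $f$ is a weak equivalence. It is \textbf{proper} if $f_!$ preserves weak equivalences for every trivial cofibration $f$, and $f^*$ preserves weak equivalences for every trivial fibration $f$. A relative functor induces $\F_\infty:\M_\infty\to\Cat_\infty$ by localizing the categories $\F(B)^{\cof}$ of cofibrant objects.

A map $(f,\phi):(A,X)\to(B,Y)$ in $\int_\M\F$ is an \textbf{integral weak equivalence} if $f$ and $f_!(X^{\cof})\to Y$ are weak equivalences. We will use the following.

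\begin{thm}[{\cite[3.0.12, 3.1.2, 5.0.10]{HP}}]\label{t:HP}
If $\F$ is proper and relative, then the integral weak equivalences are part of a model structure on $\int_\M\F$, and $(\int_\M\F)_\infty\to\M_\infty$ is the coCartesian fibration classified by $\F_\infty$. The projections $\int_\M\F\to\M$ so obtained are, up to equivalence, exactly the model fibrations over $\M$.
\end{thm}

Functoriality of factorizations is used in \cite{HP} to show that integral weak equivalences are closed under retracts. This also follows from the remaining axioms \cite[Proposition 7.8]{JT}, so the theorem holds with our conventions.

\subsection{Localizations}

By a localization we mean a functor which universally inverts a class of maps. We need four known facts.
\begin{enumerate}
\item[(L1)] If $\M$ is a model category, then $\M^{\cof}\to\M_\infty$ is a localization, and $\M_\infty$ is locally small and bicomplete, with the same terminal object as $\M$. Quillen adjunctions induce adjunctions. See \cite[1.3.3, 1.3.4, 1.5.1]{Hin} and \cite[\S\S7.5, 7.7]{Cis}.
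\item[(L2)] Localizations are cofinal \cite[Proposition 7.1.10]{Cis}.
\item[(L3)] If a Kan-enriched category has cotensors by $\Delta^1$, then its coherent nerve is the localization of its underlying category at the homotopy equivalences (dual of \cite[Proposition 1.3.4.7]{HA}).
\item[(L4)] Let $\N$ be a model category and $\gamma:\N^{\cof}\to\mathcal{D}$ a functor to a cocomplete $\infty$-category. Assume that $\gamma$ preserves the initial object and pushouts along cofibrations, and inverts exactly the weak equivalences. If every map $\gamma U\to d$ is equivalent under $\gamma U$ to the image of a map $U\to U'$, then $\gamma$ is a localization (dual of the approximation theorem \cite[Theorem 7.6.15]{Cis}).
\end{enumerate}

\subsection{Small presheaves}

Write $h_a$ for the presheaf represented by $a$. A presheaf of sets is \textbf{small} if it is a small colimit of representables, and \textbf{petty} if it is generated by a small set of elements. Small presheaves are petty. Conversely, if $R$ and all fiber products $h_a\times_Rh_{a'}$ are petty, then $R$ is a coequalizer of small coproducts of representables, and so is small. The small presheaves on $\A$ form a locally small cocomplete category. By \cite[Theorem 5.1]{DL} it is complete as soon as the presheaf of cones over each small diagram in $\A$ is petty. Limits and colimits are computed pointwise.

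\subsection{Formal cofiltered limits}\label{ss:formal}

Let $q:\E\to\M_\infty$ be a biCartesian fibration with bicomplete fibers $\E_B$. Then $\E$ is bicomplete and $q$ preserves limits \cite[4.3.1.5, 4.3.1.11]{HTT}. The terminal objects $*_B\in\E_B$ form a right adjoint to $q$.

Let $\hE$ be the opposite of the $\infty$-category of finite-limit-preserving functors from $\E$ to small spaces. It has small colimits and small cofiltered limits, both computed pointwise, and cofiltered limits commute in it with finite colimits. The Yoneda embedding $\E\subseteq\hE$ preserves colimits, and
$$\Map(\lim_j x_j,e)\simeq\colim_j\Map(x_j,e)$$
for $e\in\E$ and any cofiltered limit in $\hE$. Define $\E_B\subseteq\hE_B$ in the same way. The formula $\Map(L_Bx,d)=\Map_{/*_B}(x,d)$, for $d\in\E_B$, defines a functor
$$L_B:\hE_{/*_B}\longrightarrow\hE_B$$
which preserves colimits and cofiltered limits. It carries $\E_{/*_B}$ into $\E_B$, where it is given by coCartesian transport.

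For $f:A\to B$, precomposition with $f^*$ extends $f_!:\E_A\to\E_B$ to a functor $\hE_A\to\hE_B$. Since $f^*d=d\times_{*_B}*_A$, we have
\begin{equation}\label{e:L}
f_!L_Ax\simeq L_Bx\qquad\text{for }x\in\hE_{/*_A}.
\end{equation}

\section{The realization theorem}\label{s:main}

\subsection{Statement}

\begin{thm}\label{t:main}
Let $\M$ be a model category and $\Phi:\M_\infty\to\Cat_\infty$ a functor. The following are equivalent.
\begin{enumerate}
\item $\Phi\simeq\F_\infty$ for a proper relative functor $\F:\M\to\ModCat$.
\item $\Phi\simeq\F_\infty$ for a relative functor $\F:\M\to\ModCat$.
\item Every $\Phi(B)$ is bicomplete and every $\Phi(f)$ has a right adjoint.
\end{enumerate}
In (1) one can moreover arrange that every $\F(B)$ is left proper and that every $f_!$ preserves all weak equivalences.
\end{thm}

Clearly (1) implies (2), and (2) implies (3) by (L1). From now until the end of \S\ref{s:structures} we assume (3), and let $q:\E\to\M_\infty$ be the fibration classified by $\Phi$.

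\subsection{An ordinary category of generators}

For $K\in\M^\Delta$ let $\Tot K$ be the limit of $K$ in $\M_\infty$, and put
$$\T=\M^\Delta\times_{\M_\infty}\E .$$
An object of $\T$ is a pair $x=(K_x,e_x)$ with $e_x$ lying over $\Tot K_x$. The $\infty$-category $\T$ is complete, for the same reason that $\E$ is. Let $\CC\subseteq\T$ be the full subcategory on those $x$ for which $K_x$ is Reedy cofibrant.

For every $x\in\T$, the $\infty$-category $\CC_{/x}=\CC\times_\T\T_{/x}$ has a \textbf{weakly terminal} object, that is, one which receives a map from every object. Indeed, take the Cartesian lift of a Reedy trivial fibration $K'\to K_x$ with $K'$ Reedy cofibrant.

Represent $\CC$ by a minimal quasi-category, so that it is the union of an increasing family $(\CC_\alpha)_{\alpha<\kappa}$ of small full simplicial subsets. Consider the small simplicial sets $a\to\CC$ which have an initial vertex and are left fibrations over some $\CC_\alpha$. They span a full subcategory of simplicial sets over $\CC$, and we let $\A$ be its \textbf{opposite}. Taking limits in $\T$ is a contravariant functor on small simplicial sets over $\CC$. It restricts to a functor
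$$\delta:\A\longrightarrow\CC,$$
which sends $a$ to the image of its initial vertex. We write $\delta a=(K_a,\eps a)$.

\begin{lem}\label{l:loc}
The functor $\delta$ is a localization.
\end{lem}
\begin{proof}
Let $\A_\alpha\subseteq\A$ consist of the objects with image in $\CC_\alpha$, and let $\A'_\alpha\subseteq\A_\alpha$ consist of the left fibrations over $\CC_\alpha$. The latter are exactly the corepresentable left fibrations, so $\A'_\alpha\to\CC_\alpha$ is a localization by (L3) and the Yoneda lemma. Functorial factorization into a left anodyne map and a left fibration gives a functor $\A_\alpha\to\A'_\alpha$. It is inverse to the inclusion up to natural transformations inverted by $\delta$. Hence $\A_\alpha\to\CC_\alpha$ is a localization. Now pass to the filtered colimit over $\alpha$.
\end{proof}

\begin{lem}\label{l:petty}
Let $(a_i)$ be a small diagram in $\A$ and $x\to\lim_i\delta a_i$ a map in $\T$. Then the following presheaf on $\A$ is petty:
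$$b\longmapsto\pi_0\Big(\lim_i\Hom(b,a_i)\times_{\Map(\delta b,\,\lim_i\delta a_i)}\Map(\delta b,x)\Big).$$
\end{lem}
\begin{proof}
Let $J\to\CC$ be the colimit of the $a_i$ in simplicial sets over $\CC$, and let $x'=x\times_{\lim_i\delta a_i}\lim J$. An element of the presheaf at $b$ is a map $\phi:J\to b$ over $\CC$ together with a lift $\delta b\to x'$ of the induced map $\delta b\to\lim J$.

An object $y\in\CC_{/x'}$ determines a cone $\Delta^0\star J\to\CC$. If this cone lies in $\CC_\alpha$, factor it as a left anodyne map $\Delta^0\star J\to a_{\alpha,y}$ followed by a left fibration over $\CC_\alpha$. The cone point is initial in $a_{\alpha,y}$. So $a_{\alpha,y}$ belongs to $\A$, and it carries a tautological element of our presheaf.

Suppose that $(\phi,\delta b\to x')$ is an element, that $b$ is a left fibration over $\CC_{\alpha'}$ with $\alpha'\ge\alpha$, and that there is a map $\delta b\to y$ over $x'$. We claim that the element is a restriction of the tautological one. Extend $\phi$ to a cone $\{0\}\star J\to b$ whose cone point is initial. The map $\delta b\to y$ extends the image of this cone to $\Delta^1\star J\to\CC_{\alpha'}$. This extension lifts to $b$, because $\{0\}\star J\subseteq\Delta^1\star J$ is left anodyne. Restrict the lift to $\{1\}\star J$ and extend it over $a_{\alpha,y}$. The resulting morphism $b\to a_{\alpha,y}$ of $\A$ is compatible with $\phi$ and induces the given map $\delta b\to y$ over $\lim J$. This proves the claim.

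Choose a weakly terminal $y_0\in\CC_{/x'}$ and a $\beta$ such that its cone lies in $\CC_\beta$. Up to equivalence there is a small set of pairs $(\alpha,y)$ as above with $\alpha\le\beta$. Their tautological elements generate: if $\alpha'\ge\beta$ apply the claim to $(\beta,y_0)$, and otherwise apply it to $(\alpha',\delta b)$.
\end{proof}

\begin{lem}\label{l:dense}
For $x\in\T$ and $e\in\E$ the following canonical map is an equivalence:
$$\Map_\E(e_x,e)\longrightarrow\Nat_{\A}\big(\Map_\T(\delta-,x),\Map_\E(\eps-,e)\big).$$
\end{lem}
\begin{proof}
By Lemma~\ref{l:loc} the right hand side can be computed over $\CC$. So we must show that $e_x$ is the colimit of $y\mapsto e_y$ over $\CC_{/x}$. Let $\mathcal{K}$ be the model category $(\M^\Delta)_{/K_x}$. Taking Cartesian lifts gives a right adjoint to $\CC_{/x}\to\mathcal{K}^{\cof}$, and right adjoints are cofinal. The resulting diagram on $\mathcal{K}^{\cof}$ is the restriction of a diagram on $\mathcal{K}$ which inverts weak equivalences. By (L1) and (L2) its colimit can be computed over $\mathcal{K}_\infty$. It is therefore the value at the terminal object, which is $e_x$.
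\end{proof}

\subsection{The category of presheaves}\label{ss:N0}

Let $\N_0$ be the category of simplicial objects in small presheaves on $\A$. It is bicomplete, by Lemma~\ref{l:petty} with $x=\lim_i\delta a_i$. Its \textbf{cofibrations} are the retracts of relative cell complexes built from the maps $\partial\Delta^n\times h_a\to\Delta^n\times h_a$. They are monomorphisms.

For a map $Z\to Y$ in $\N_0$, let $\mathrm{Sq}_n(a)$ be the set of commutative squares from $\partial\Delta^n\to\Delta^n$ to $Z(a)\to Y(a)$. The presheaf $\mathrm{Sq}_n$ is a finite limit of small presheaves, hence petty. Attach a cell to $Z$ for each member of a small generating set of each $\mathrm{Sq}_n$, and repeat $\omega$ times. This factors $Z\to Y$ as a relative cell complex followed by a pointwise trivial Kan fibration. Taking $Z=\emptyset$ shows that the presheaf of spaces $|Y|$ is a small colimit of representables. We may therefore define $\gamma:\N_0\to\E$ by
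$$\Map_\E(\gamma Y,e)=\Nat\big(|Y|,\Map_\E(\eps-,e)\big).$$
This functor inverts pointwise weak equivalences. It preserves the initial object, filtered colimits and pushouts along monomorphisms.

For $B\in\M$ define a simplicial presheaf by
$$(rB)(a)=\Hom_\M(K_a^\bullet,B).$$
Let $B^{\Delta^n}$ be the cosimplicial object $[m]\mapsto\prod_{[m]\to[n]}B$, so that $\Hom(K^n,B)=\Hom(K,B^{\Delta^n})$. Then $(rB)_n=\Map_\T(\delta-,x)$, where $x$ is terminal in the fiber over $B^{\Delta^n}$. This presheaf is petty by Lemma~\ref{l:petty} for the empty diagram. The presheaves $h_a\times_{(rB)_n}h_{a'}$ are petty by the same lemma for the map $\delta a\times_x\delta a'\to\delta a\times\delta a'$. Thus $(rB)_n$ is small, and we obtain a functor $r:\M\to\N_0$.

Since each $K_a$ is Reedy cofibrant, $r$ \textbf{takes trivial fibrations to pointwise trivial Kan fibrations}. The projections $\Tot K_a\to K_a^n$ induce a map
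$$|rB|(a)\longrightarrow\Map_{\M_\infty}(\Tot K_a,B)\simeq\Map_\E(\eps a,*_B),$$
and hence a map $\gamma(rB)\to *_B$ which is natural in $B$.

\section{Attaching formal limits}\label{s:attach}

\subsection{Towers of categories}\label{ss:towers}

Let $\N$ be a bicomplete category equipped with a class of maps called cofibrations and a functor $\gamma:\N\to\hE$. A map of cosimplicial objects is a Reedy cofibration if its relative latching maps are cofibrations.

\begin{defn}
Let $\mu<\kappa$ be an uncountable regular cardinal. An \textbf{attaching datum of length $\mu$} consists of a Reedy cofibrant object $P\in\N^\Delta$ and an inverse system $(Z_j)_{j<\mu}$ in $\N^\Delta$ under $P$, such that each $P\to Z_j$ is a Reedy cofibration.
\end{defn}

Such a datum defines a natural map of simplicial sets
$$\sQ Y=\colim_j\Hom(Z_j^\bullet,Y)\longrightarrow\Hom(P^\bullet,Y)=\sP Y .$$
The \textbf{extension} of $\N$ by the datum is the category $\N'$ of pairs $(Y,S)$, where $Y\in\N$ and $S$ is a simplicial set with a factorization $\sQ Y\to S\to\sP Y$ of this map. A morphism $(Y,S)\to(Y',S')$ is a compatible pair of maps. It is a \textbf{cofibration} if $Y\to Y'$ is a cofibration and $S\amalg_{\sQ Y}\sQ Y'\to S'$ is a monomorphism.

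To extend $\gamma$, consider the map of cosimplicial objects of $\hE$
$$\rho=\gamma P\longrightarrow\lim_j\gamma Z_j=\xi .$$
For a simplicial set $S$ and a cosimplicial object $c$, put $S\otimes c=\colim_{\Delta^n\to S}c^n$. This preserves filtered colimits and pushouts along monomorphisms in the variable $S$. For a map $R\to S$ of simplicial sets, let $[R,S]$ denote the map
$$(R\otimes\xi)\amalg_{R\otimes\rho}(S\otimes\rho)\longrightarrow S\otimes\xi .$$
For $(Y,S)\in\N'$, applying $\gamma$ to morphisms gives a natural square of simplicial spaces
$$\xymatrix@R=1.2pc{\sQ Y\ar[rr]\ar[d]&&\Map(\xi^\bullet,\gamma Y)\ar[d]\\ S\ar[r]&\sP Y\ar[r]&\Map(\rho^\bullet,\gamma Y).}$$
Equivalently, it gives a natural map from the domain of $[\sQ Y,S]$ to $\gamma Y$. We \textbf{define} $\gamma Y\to\gamma(Y,S)$ to be the pushout of $[\sQ Y,S]$ along this map.

\begin{defn}
A \textbf{tower} is a transfinite sequence of categories $\N_\alpha$, indexed by small ordinals and beginning with $\N_0$, such that $\N_{\alpha+1}$ is the extension of $\N_\alpha$ by an attaching datum. For a limit ordinal $\beta$, the category $\N_\beta$ is the inverse limit of its predecessors along the forgetful functors. We denote these \textbf{truncation} functors by $t_\alpha$. At such a $\beta$, a map is a cofibration if all its truncations are, and $\gamma Y=\colim_{\alpha<\beta}\gamma(t_\alpha Y)$.
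\end{defn}

In the rest of this section we fix a tower.

\begin{lem}\label{l:tower}
Let $\alpha\le\beta$.
\begin{enumerate}
\item The category $\N_\beta$ is bicomplete, and $t_\alpha$ preserves limits and colimits.
\item The functor $t_\alpha$ has a fully faithful left adjoint, which preserves cofibrations and commutes with $\gamma$. If all data attached between $\alpha$ and $\beta$ have length at least $\mu$, it also preserves limits of diagrams of size less than $\mu$.
\item Cofibrations in $\N_\beta$ are monomorphisms, and are stable under composition, pushouts and retracts. The functor $\gamma$ preserves pushouts along cofibrations.
\end{enumerate}
\end{lem}
\begin{proof}
All assertions pass to limit ordinals level by level, so consider a single extension $\N'$ of $\N$.

The limit of a diagram $(Y_k,S_k)$ is $(\lim Y_k,\lim S_k)$. Its colimit is $(Y,S)$, where $Y=\colim Y_k$ and $S=\sQ Y\amalg_{\colim\sQ Y_k}\colim S_k$. This gives (1). The left adjoint in (2) is $Y\mapsto(Y,\sQ Y)$. Its properties follow because $[\sQ Y,\sQ Y]$ is an equivalence and $\sQ$ is a $\mu$-filtered colimit of limit-preserving functors.

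For (3), note that $\sQ$ preserves monomorphisms. Every cofibration is a composite of maps of the following two kinds:
\begin{enumerate}
\item[(a)] $(Y,S)\to(Y',S\amalg_{\sQ Y}\sQ Y')$, where $Y\to Y'$ is a cofibration;
\item[(b)] $(Y,S)\to(Y,S')$, where $S\to S'$ is a monomorphism.
\end{enumerate}
Both kinds are monomorphisms, and a pushout of a map of either kind is of the same kind. Stability under composition and retracts is immediate from the definition.

In case (a), write $S'=S\amalg_{\sQ Y}\sQ Y'$. Since $\sQ Y\to\sQ Y'$ is a monomorphism, $[\sQ Y',S']$ is a pushout of $[\sQ Y,S]$. Hence
$$\gamma(Y',S')\simeq\gamma Y'\amalg_{\gamma Y}\gamma(Y,S).$$
Apply this formula to the map and to a pushout of it. The inductive hypothesis and the pasting law then show that $\gamma$ preserves this pushout.

In case (b), the map $\gamma(Y,S)\to\gamma(Y,S')$ is a pushout of $[S,S']$. The pushout of $(Y,S')$ along $(Y,S)\to(Y_1,S_1)$ is $(Y_1,S_1\amalg_SS')$, and $[S_1,S_1\amalg_SS']$ is a pushout of $[S,S']$. The pasting law again gives the claim.
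\end{proof}

We use the left adjoints to regard $\N_\alpha$ as a full subcategory of $\N_\beta$. When $\beta$ is a limit ordinal, every $Y\in\N_\beta$ is the colimit of the $t_\alpha Y$, and $\gamma$ preserves this colimit by definition.

Let $(P,Z_j)$ be the datum attached to $\N_\alpha$. The \textbf{cells of level $\alpha$} are the cofibrations
$$\partial D^n=(P^n,\sQ P^n\amalg\partial\Delta^n)\longrightarrow(P^n,\sQ P^n\amalg\Delta^n)=D^n$$
in $\N_{\alpha+1}$, where $\Delta^n\to\sP P^n$ classifies the identity. We have $\Hom(D^n,(Y,S))=S_n$. Thus $D$ is a cosimplicial object, with compatible maps $P\to D\to Z_j$, and the cells are the relative latching maps of $P\to D$. In particular $D$ is Reedy cofibrant. Attaching a cell to $(Y,S)$ attaches a simplex to $S$ and leaves $Y$ unchanged. Write $\partial Z_j^n\to Z_j^n$ for the relative latching map of $P\to Z_j$.

\begin{lem}\label{l:cells}
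For $Y\in\N_\alpha$ we have
$$\Hom(D^n,Y)=\colim_j\Hom(Z_j^n,Y),\qquad\Hom(\partial D^n,Y)=\colim_j\Hom(\partial Z_j^n,Y).$$
Moreover $\gamma D^n\simeq\lim_j\gamma Z_j^n$ and $\gamma(\partial D^n)\simeq\lim_j\gamma(\partial Z^n_j)$.
\end{lem}
\begin{proof}
The first two formulas follow from the definition of $\sQ$ and the finiteness of $\partial\Delta^n$. By the definition of $\gamma$ we have $\gamma D^n=\xi^n$ and
$$\gamma(\partial D^n)=\rho^n\amalg_{\partial\Delta^n\otimes\rho}(\partial\Delta^n\otimes\xi).$$
The same formula with $\gamma Z_j$ in place of $\xi$ computes $\gamma(\partial Z_j^n)$, because the latching objects of $P$ and $Z_j$ are built by finitely many pushouts along cofibrations. Finally, finite colimits commute with cofiltered limits in $\hE$.
\end{proof}

\subsection{The fibers}

Let $B\in\M$. For $Y\in(\N_\alpha)_{/rB}$, the map $\gamma(rB)\to *_B$ allows us to define
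$$\gamma_BY=L_B(\gamma Y)\in\hE_B .$$
This object need not lie in $\E_B$, so we restrict the cells which may be used over $B$. We define full subcategories $\N_\alpha(B)\subseteq(\N_\alpha)_{/rB}$ by induction. The category $\N_0(B)$ is the whole slice. At a limit ordinal we require all truncations to lie in the categories already defined. The successor step is as follows.

\begin{defn}\label{d:admissible}
Let $(P,Z_j)$ be the datum attached to $\N_\alpha$ and let $v\in\sQ(rB)_n$. For each $\theta:[m]\to[n]$, the simplex $\theta^*v$ makes $P^m$, and $Z_j^m$ for large $j$, into objects over $rB$. We say that $v$ is \textbf{admissible} if for every $\theta$:
\begin{enumerate}
\item $P^m$ lies in $\N_\alpha(B)$, and so does $Z_j^m$ for all sufficiently large $j$;
\item $L_B\xi^m$ lies in $\E_B$, and the maps $L_B\rho^m\to L_B\rho^n$ and $L_B\xi^m\to L_B\xi^n$ induced by $\theta$ are equivalences.
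\end{enumerate}
The admissible simplices form a simplicial subset $V(B)\subseteq\sQ(rB)$. For an object $(Y,S)$ over $rB$, let $\sQ_BY\subseteq\sQ Y$ and $S_B\subseteq S$ be the preimages of $V(B)$. We declare that $(Y,S)$ lies in $\N_{\alpha+1}(B)$ if $Y\in\N_\alpha(B)$ and
$$S=\sQ Y\amalg_{\sQ_BY}S_B .$$
In other words, $\sQ Y\to S$ must be bijective over every non-admissible simplex.
\end{defn}

These subcategories are preserved by truncations and by the inclusions $\N_\alpha\subseteq\N_\beta$. A cell with a map $D^n\to rB$ given by an admissible simplex will be called an \textbf{admissible cell}. It is a morphism of $\N_{\alpha+1}(B)$. A \textbf{cofibration} of $\N_\alpha(B)$ is a morphism which is a cofibration in $\N_\alpha$. A \textbf{trivial fibration} of $\N_\alpha(B)$ is a morphism with the right lifting property against all cofibrations of $\N_\alpha(B)$.

\begin{lem}\label{l:fibers}
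\leavevmode
\begin{enumerate}
\item $\N_\alpha(B)$ is coreflective in $(\N_\alpha)_{/rB}$, and the coreflections commute with truncations and inclusions. In particular $\N_\alpha(B)$ is bicomplete and closed under colimits, and Lemma~\ref{l:tower}(2) holds for $\N_\alpha(B)\subseteq\N_\beta(B)$.
\item For $f:A\to B$, composition with $rf$ defines a functor $f_!:\N_\alpha(A)\to\N_\alpha(B)$. If $f$ is a weak equivalence, an object over $rA$ lies in $\N_\alpha(A)$ if and only if it lies in $\N_\alpha(B)$ when regarded over $rB$.
\item The functor $\gamma_B$ carries $\N_\alpha(B)$ into $\E_B$.
\item The functor $\gamma_B$ inverts the trivial fibrations of $\N_\alpha(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\alpha=0$ the trivial fibrations are the pointwise trivial Kan fibrations, and everything is clear. Truncations preserve trivial fibrations by adjunction, so all four assertions pass to limit ordinals. We assume them for $\alpha$ and prove them for $\alpha+1$.

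(1) Let $(Y,S)$ lie over $rB$, and let $Y^\flat\to Y$ be the coreflection of $Y$. By Definition~\ref{d:admissible}(1) we have $\sQ_BY^\flat=\sQ_BY$, and $S_B\to\sP Y$ lifts uniquely to $\sP Y^\flat$. We obtain an object
$$(Y^\flat,\ \sQ Y^\flat\amalg_{\sQ_BY}S_B)$$
of $\N_{\alpha+1}(B)$. A map from $(U,R)\in\N_{\alpha+1}(B)$ to $(Y,S)$ is the same as a compatible pair of maps $U\to Y$ and $R_B\to S_B$. So the displayed object is the coreflection. For $S=\sQ Y$ it equals $(Y^\flat,\sQ Y^\flat)$, as required.

(2) By induction and \eqref{e:L}, the map $\sQ(rf)$ carries $V(A)$ into $V(B)$. If $f$ is a weak equivalence then $f_!:\E_A\to\E_B$ is an equivalence, and the same reasoning shows that $V(A)$ is the preimage of $V(B)$. Both claims follow.

(3) For $(Y,S)\in\N_{\alpha+1}(B)$, the map $\gamma_BY\to\gamma_B(Y,S)$ is a pushout of $L_B[\sQ_BY,S_B]$. The four terms which make up this map are colimits of the diagrams
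$$v\longmapsto L_B\rho^{\dim v},\qquad v\longmapsto L_B\xi^{\dim v},$$
pulled back from the category of simplices of $V(B)$ to those of $\sQ_BY$ and $S_B$. These diagrams take values in $\E_B$, which is closed under small colimits in $\hE_B$.

(4) Let $(Y',S')\to(Y,S)$ be a trivial fibration. Then $Y'\to Y$ is one too, so it is inverted by $\gamma_B$. Over an admissible $n$-simplex, the latching maps $\partial\Delta^n\otimes D\to D^n$ and, for large $j$, $\partial\Delta^n\otimes Z_j\to Z_j^n$ are cofibrations of $\N_{\alpha+1}(B)$. Hence $S'_B\to S_B$ and $\sQ_BY'\to\sQ_BY$ are trivial Kan fibrations. The two diagrams in (3) invert all morphisms, by Definition~\ref{d:admissible}(2). Their colimits over a simplicial set mapping to $V(B)$ are therefore invariant under weak homotopy equivalences. So the given map induces equivalences on all terms of the pushout in (3).
\end{proof}

\begin{lem}\label{l:filtration}
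Let $U\to U'$ be a cofibration of $\N_\beta(B)$ and let $\alpha\le\beta$. Then $U\amalg_{t_\alpha U}t_\alpha U'\to U'$ is a transfinite composite of pushouts of admissible cells whose levels $\eta$ satisfy $\alpha\le\eta<\beta$. All the colimits involved are preserved by $\gamma_B$.
\end{lem}
\begin{proof}
The objects $U^{(\eta)}=U\amalg_{t_\eta U}t_\eta U'$, for $\alpha\le\eta\le\beta$, form a continuous chain ending in $U'$. By Lemma~\ref{l:tower}(3) and the definition of $\gamma$ at limit ordinals, the chain remains continuous after applying $\gamma$. Write $t_{\eta+1}U=(Y,S)$ and $t_{\eta+1}U'=(Y',S')$. Then $U^{(\eta)}\to U^{(\eta+1)}$ is a pushout of
$$(Y',S\amalg_{\sQ Y}\sQ Y')\longrightarrow(Y',S').$$
This map is obtained by attaching the missing nondegenerate simplices in order of dimension. They lie over $V(B)$, since all other simplices of $S'$ come from $\sQ Y'$. Finally, $\gamma(Y',-)$ preserves filtered colimits.
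\end{proof}

\subsection{Saturated objects}

We now construct maps whose lifting properties survive all later extensions. Fix $Y\in\N_\alpha(B)$ and a map $g:d\to\gamma_BY$ in $\E_B$. For $U\to Y$ let $H(U)$ be the small space of lifts of $\gamma_BU\to\gamma_BY$ along $g$. A point of $H(U)$ will be called a \textbf{marking} of $U$. The marked objects form an $\infty$-category, namely the right fibration over $\N_\alpha(B)_{/Y}$ classified by $H$. Colimits which are preserved by $\gamma_B$ are turned by $H$ into limits, and so lift to colimits of marked objects.

\begin{defn}
A marked object $W$ is \textbf{saturated} in $\N_\alpha(B)$ if, for every map $U\to U'$ of marked objects which lies over a cofibration of $\N_\alpha(B)$, every marked map $U\to W$ extends up to homotopy to a marked map $U'\to W$.
\end{defn}

Explicitly, consider a commutative square
$$\xymatrix@R=1.2pc{U\ar[r]\ar[d]&W\ar[d]\\U'\ar[r]&Y.}$$
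A \textbf{filler} is a point in the fiber of $H(U')\to H(U)$ over the marking induced from $W$. Saturation says that, when $U\to U'$ is a cofibration, every filler is homotopic to one induced by a lift $U'\to W$. We record two consequences.
\begin{enumerate}
\item[(S1)] If $W$ is saturated, then $W\to Y$ has the right lifting property against all cofibrations inverted by $\gamma_B$, since for these a filler always exists.
\item[(S2)] If $g$ is the identity, then $W$ is saturated if and only if $W\to Y$ is a trivial fibration.
\end{enumerate}
The class of marked cofibrations against which a given $W$ has the extension property is closed under pushouts, retracts and transfinite composites preserved by $\gamma_B$.

\begin{pro}\label{p:saturated}
\leavevmode
\begin{enumerate}
\item Every marked object $X$ of $\N_\alpha(B)$ admits a marked cofibration $X\to W$ with $W$ saturated in $\N_\alpha(B)$.
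\item If $W$ is saturated in $\N_\alpha(B)$, then it is saturated in $\N_\beta(B)$ for all $\beta\ge\alpha$.
\end{enumerate}
\end{pro}
\begin{proof}
(1) We construct marked cofibrations $t_\eta X\to W_\eta$ in $\N_\eta(B)$, for $\eta\le\alpha$, which are compatible with truncation.

Let $\eta=0$, and let $Z\in\N_0(B)$ be any marked object. Consider a square $\sigma\in\mathrm{Sq}_n(a)$ for the map $Z\to t_0Y$. Put $y=\gamma_BY$ and $m=d^{\partial\Delta^n}\times_{y^{\partial\Delta^n}}y$, computed in $\E$. The square and the marking of $Z$ give a map $\eps a\to m$, and fillers of $\sigma$ are its lifts to $d$. So the fillers of the restriction of $\sigma$ along $b\to a$ are the lifts of $\eps b\to\eps a$ to $e=\eps a\times_md$. As $q$ preserves limits and inverts $g$, it inverts $e\to\eps a$. We may therefore apply Lemma~\ref{l:petty} to the map $(K_a,e)\to\delta a$. Since $\mathrm{Sq}_n$ is petty, we conclude that the presheaf of squares equipped with a homotopy class of fillers is petty.

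For each $n$ and each member of a small generating set of this presheaf, attach a cell to $Z$ and mark it by the given filler. Starting from $t_0X$ and repeating $\omega$ times, we obtain $W_0$. Every square for $W_0$ factors through a finite stage, and each of its fillers is realized at the next stage. So $W_0$ is saturated in $\N_0(B)$.

Given $W_\eta$, start from the marked object $t_{\eta+1}X\amalg_{t_\eta X}W_\eta$. There is only a small set of squares whose left side is an admissible cell of level $\eta$, and each has a small set of homotopy classes of fillers. Attach a marked cell for each of these, and repeat $\omega$ times. The result $W_{\eta+1}$ has truncation $W_\eta$. Every map $\partial D^n\to W_{\eta+1}$ factors through a finite stage, because the truncation stays fixed and $\partial\Delta^n$ is finite. Thus $W_{\eta+1}$ has the extension property against admissible cells of level $\eta$. At limit ordinals take the colimit.

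Put $W=W_\alpha$. A map to $W$ from an object of $\N_\eta$ factors through $W_\eta$. So $W$ has the extension property against the cofibrations of $\N_0(B)$ and against all admissible cells. It is saturated by Lemma~\ref{l:filtration}.

(2) We use induction on $\beta$. By Lemma~\ref{l:filtration} it suffices to treat a square whose left side is an admissible cell $\partial D^n\to D^n$ of level $\eta$, where $\alpha\le\eta<\beta$. The objects $W$ and $Y$ lie in $\N_\eta$. So by Lemma~\ref{l:cells} the square comes, for all large $j$, from compatible squares with left side $\partial Z_j^n\to Z_j^n$. The same lemma gives
$$H(D^n)\simeq\colim_jH(Z_j^n),\qquad H(\partial D^n)\simeq\colim_jH(\partial Z^n_j).$$
Hence any given filler also comes from these squares for large $j$. By admissibility, $\partial Z_j^n\to Z_j^n$ is a cofibration of $\N_\eta(B)$ for large $j$. The inductive hypothesis provides a lift $Z_j^n\to W$ inducing the filler, and we compose it with $D^n\to Z_j^n$.
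\end{proof}

Applying (S2) and the retract argument, we get the following.

\begin{cor}\label{c:wfs}
Cofibrations and trivial fibrations form a weak factorization system on $\N_\alpha(B)$. The inclusions $\N_\alpha(B)\subseteq\N_\beta(B)$ preserve both classes.
\end{cor}

\begin{pro}\label{p:approx}
For every $d\in\E_B$ there are a cofibrant object $G\in\N_0(B)$ and an equivalence $\gamma_BG\to d$ with the following property. For every $\alpha$ and every cofibrant $U\in\N_\alpha(B)$, each map $\gamma_BU\to d$ is induced, up to homotopy, by a map $U\to G$.
\end{pro}
\begin{proof}
Take $Y=rB$ and let $g$ be the projection $d\times\gamma_BY\to\gamma_BY$, so that a marking of $U$ is simply a map $\gamma_BU\to d$. Let $\emptyset\to G$ be a cofibration with $G$ saturated in $\N_0(B)$. By Proposition~\ref{p:saturated}(2), it only remains to prove that the marking of $G$ is an equivalence.

The marking corresponds to a map of presheaves of spaces
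$$|G|\longrightarrow R=|rB|\times_{\Map(\eps-,*_B)}\Map(\eps-,d).$$
By (S1), each $G(a)\to(rB)(a)$ is a Kan fibration. Consider the map from one of its fibers to the corresponding fiber of $R(a)$. By saturation it has the lifting property against every $\partial\Delta^n\to\Delta^n$, up to homotopy relative to $\partial\Delta^n$, and so it is an equivalence. Therefore $|G|\simeq R$.

Now $R$ is the colimit over $[n]\in\Delta^{\op}$ of the presheaves
$$R_n=(rB)_n\times_{\Map(\eps-,*_B)}\Map(\eps-,d).$$
The augmented simplicial set $\Delta^n\to *$ has an extra degeneracy. So the diagonal $B\to B^{\Delta^n}$ is a split coaugmented cosimplicial object, and $B\to\Tot B^{\Delta^n}$ is an equivalence. It is a section of the projection $\Tot B^{\Delta^n}\to B$ indexed by $\mathrm{id}_{[n]}$, which is therefore an equivalence too. It follows that $R_n\simeq\Map_\T(\delta-,x_n)$, where $x_n=(B^{\Delta^n},d)$.

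By Lemma~\ref{l:dense}, the map $\Map(d,e)\to\Nat(R_n,\Map(\eps-,e))$ is an equivalence for all $n$ and $e$. Passing to the limit over $n$ shows that $\gamma G\to d$ is an equivalence. Hence so is $\gamma_BG\to d$.
\end{proof}

\section{The model structures}\label{s:structures}

\subsection{Factoring one map}\label{ss:factor}

So far the attaching data were arbitrary. We now choose them so as to factor a given map.

\begin{pro}\label{p:factor}
Suppose a tower has been constructed up to $\N_\alpha$. Let $X\to Y$ be a map in $\N_\alpha(B)$ and let $\mu<\kappa$ be an uncountable regular cardinal. Then the tower can be continued up to $\N_{\alpha+\omega}$, using data of length $\mu$, so that the map factors in $\N_{\alpha+\omega}(B)$ as $X\to W\to Y$, where:
\begin{enumerate}
\item $\gamma_B$ inverts $X\to W$;
\item for any continuation of the tower to $\N_\beta$ by data of length greater than $\mu$, the map $W\to Y$ has the right lifting property against all cofibrations of $\N_\beta(B)$ inverted by $\gamma_B$.
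\end{enumerate}
\end{pro}
\begin{proof}
We first build an inverse system $(W_j)_{j<\mu}$ under $X$ in $\N_\alpha(B)$. Put $W_0=Y$, and for a limit ordinal $j$ put $W_j=\lim_{i<j}W_i$. Given $W_j$, take $g$ to be $\gamma_BX\to\gamma_BW_j$ and mark $X$ by the identity. Proposition~\ref{p:saturated} gives $X\to W_{j+1}\to W_j$ with $W_{j+1}$ saturated.

The marking of $W_{j+1}$ factors $\gamma_BW_{j+1}\to\gamma_BW_j$ through $\gamma_BX$, as a map under $\gamma_BX$. So for any $\gamma_BX\to d$ in $\E_B$, each successor map in the system $\Map_{\gamma_BX/}(\gamma_BW_j,d)$ factors through a contractible space, and the colimit of this system is contractible. This means that
\begin{equation}\label{e:pro}
\gamma_BX\longrightarrow c:=\lim_j\gamma_BW_j
\end{equation}
is an equivalence, where the limit is taken in $\hE_B$.

Suppose that $\N_{\alpha+k}$ has been constructed for some $k<\omega$, and let $W^{(k)}$ be the limit of $(W_j)$ in $\N_{\alpha+k}(B)$. The weak factorization system of Corollary~\ref{c:wfs} induces a Reedy weak factorization system on cosimplicial objects of $\N_{\alpha+k}(B)$. Regard $W^{(k)}$ and the $W_j$ as constant cosimplicial objects. Choose a Reedy trivial fibration $P\to W^{(k)}$ with $P$ Reedy cofibrant. Define $Z_j$ inductively by a factorization
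$$P\longrightarrow Z_j\longrightarrow W_j\times_{\lim_{i<j}W_i}\lim_{i<j}Z_i$$
into a Reedy cofibration and a Reedy trivial fibration. We let $\N_{\alpha+k+1}$ be the extension by this datum.

The maps $P^n\to W^{(k)}$ and $Z_j^n\to W_j$ are trivial fibrations, so they are inverted by $\gamma_B$. Together with \eqref{e:pro}, this shows that the vertex of $\sQ(rB)$ given by the maps $Z_j^0\to rB$ is admissible. Thus $D^0$ is an object of $\N_{\alpha+k+1}(B)$, and the compatible maps $D^0\to Z_j^0\to W_j$ induce an equivalence $\gamma_BD^0\to c$. They also induce the right vertical map in a commutative square over the system $(W_j)$:
\begin{equation}\label{e:interleave}
\vcenter{\xymatrix@R=1.2pc{P^0\ar[r]\ar[d]&D^0\ar[d]\\W^{(k)}\ar[r]&W^{(k+1)}.}}
\end{equation}

Finally, let $W$ be the limit of $(W_j)$ in $\N_{\alpha+\omega}(B)$. Truncations are right adjoints, so $t_{\alpha+k}W=W^{(k)}$ and $\gamma_BW=\colim_k\gamma_BW^{(k)}$. By \eqref{e:interleave}, each map $\gamma_BW^{(k)}\to\gamma_BW^{(k+1)}$ factors over $c$ through an object which maps to $c$ by an equivalence. These objects form a cofinal subsequence of the interleaved sequence, so $\gamma_BW\to c$ is an equivalence. Comparing with \eqref{e:pro} proves (1).

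For (2), the maps $W_{j+1}\to W_j$ have the required lifting property by Proposition~\ref{p:saturated}(2) and (S1). All data attached from stage $\alpha$ on have length at least $\mu$. So by Lemma~\ref{l:fibers}(1), we still have $W_j=\lim_{i<j}W_i$ in $\N_\beta(B)$ for limit ordinals $j<\mu$. All data attached from stage $\alpha+\omega$ on have length greater than $\mu$, so we also still have $W=\lim_{j<\mu}W_j$. Right lifting properties pass to limits of continuous inverse systems, which proves (2).
\end{proof}

\subsection{Proof of the theorem}

We construct a tower $(\N_\alpha)_{\alpha<\kappa}$ by applying Proposition~\ref{p:factor} once for each $\zeta<\kappa$, starting at stage $\omega\zeta$. For the lengths we use a strictly increasing sequence of uncountable regular cardinals $\mu_\zeta<\kappa$.

The maps to be factored are chosen as follows. Fix a surjection $\zeta\mapsto(\zeta',\zeta'')$ from $\kappa$ to $\kappa\times\kappa$ with $\zeta'\le\zeta$. Once $\N_{\omega\zeta}$ is constructed, list up to isomorphism, in a sequence of length $\kappa$, all pairs consisting of an object $B\in\M$ and a map in $\N_{\omega\zeta}(B)$. At step $\zeta$ we treat entry $\zeta''$ of list $\zeta'$. Every map in every $\N_\alpha(B)$ is then treated at some step. Put
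$$\F(B)=\bigcup_{\alpha<\kappa}\N_\alpha(B),$$
with its cofibrations and its functor $\gamma_B:\F(B)\to\E_B$. Call a map a \textbf{weak equivalence} if $\gamma_B$ inverts it. Call it a \textbf{fibration} if it has the right lifting property against the cofibrations which are weak equivalences.

\begin{pro}\label{p:model}
These classes make $\F(B)$ a left proper model category, and $\gamma_B$ induces an equivalence $\F(B)_\infty\simeq\E_B$.
\end{pro}
\begin{proof}
The inclusions are fully faithful and preserve colimits, so $\F(B)$ is locally small and cocomplete. Every small diagram lies in some $\N_{\omega\zeta}(B)$ with $\mu_\zeta$ larger than its size. Its limit there is preserved by all later inclusions, so $\F(B)$ is complete.

The three classes are closed under retracts, and weak equivalences satisfy two-out-of-three. By Corollary~\ref{c:wfs}, every map factors as a cofibration followed by a map with the right lifting property against all cofibrations of $\F(B)$. The second map is a fibration, and it is a weak equivalence by Lemma~\ref{l:fibers}(4). The retract argument now shows that every fibration which is a weak equivalence has the right lifting property against all cofibrations.

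By Proposition~\ref{p:factor}, every map is a weak equivalence followed by a fibration. Factoring the weak equivalence as in the previous paragraph gives the remaining factorization. Thus $\F(B)$ is a model category. It is left proper because $\gamma_B$ preserves pushouts along cofibrations. The last assertion follows from Proposition~\ref{p:approx}, (L4) and (L1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:fibers}(2), composition with $rf$ defines functors $f_!:\F(A)\to\F(B)$, functorially in $f$. Each has a right adjoint $f^*$, given by pullback along $rf$ followed by coreflection. The functor $f_!$ preserves cofibrations, and by \eqref{e:L} it preserves all weak equivalences. We thus have a functor $\F:\M\to\ModCat$.

\textbf{$\F$ is relative and presents $\Phi$.} Consider the $\infty$-category of pairs $(B,x)$ with $B\in\M$ and $x\in\hE_{/*_B}$ such that $L_Bx\in\E_B$. It contains $\E\times_{\M_\infty}\M$ as a full subcategory. By the definition of $L_B$ and \eqref{e:L}, this inclusion has a left adjoint over $\M$, given by $(B,x)\mapsto(B,L_Bx)$. Composing it with $(B,Y)\mapsto(B,\gamma Y)$ gives a functor
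$$\int_\M\F\longrightarrow\E\times_{\M_\infty}\M$$
over $\M$, which preserves coCartesian morphisms by \eqref{e:L}. It corresponds to a natural transformation $\F\Rightarrow\Phi|_\M$ with components $\gamma_B$. By Proposition~\ref{p:model} it becomes an equivalence after localizing each $\F(B)$. Hence $\F$ is relative and $\F_\infty\simeq\Phi$.

\textbf{$\F$ is proper.} Only the condition on $f^*$ remains. Let $f:A\to B$ be a trivial fibration and $Y\in\F(B)$. We claim that the counit $f_!f^*Y\to Y$ is a trivial fibration. Consider a square from a cofibration $U\to U'$ of $\F(B)$ to the counit. The map $U\to f_!f^*Y$ exhibits $U$ as an object over $rA$. By \S\ref{ss:N0} and Corollary~\ref{c:wfs}, the map $rA\to rB$ is a trivial fibration of $\F(B)$, so $U\to rA$ extends to $U'$ over $rB$. By Lemma~\ref{l:fibers}(2) this makes $U\to U'$ a morphism of $\F(A)$. The adjoint $U'\to f^*Y$ of the given map $U'\to Y$ is then a lift, which proves the claim.

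It follows that $f_!f^*$ preserves weak equivalences. The functor $f_!$ reflects weak equivalences, by \eqref{e:L} and because $\Phi(f)$ is an equivalence. Hence $f^*$ preserves weak equivalences.
\end{proof}

\section{Consequences and examples}\label{s:examples}

\subsection{Fibrations, $\infty$-categories and adjunctions}

Combining Theorems~\ref{t:main} and~\ref{t:HP} gives the fibrational form of the result.

\begin{cor}\label{c:fib}
Let $\M$ be a model category. A coCartesian fibration over $\M_\infty$ is presented by a model fibration over $\M$ if and only if it is biCartesian and its fibers are locally small and bicomplete.
\end{cor}

Now take for $\M$ the categories $[0]$ and $[1]$, with only the identities as weak equivalences.

\begin{cor}\label{c:point}
An $\infty$-category underlies a model category if and only if it is locally small and bicomplete. Every adjunction between two such $\infty$-categories is induced by a Quillen adjunction between left proper model categories whose left adjoint preserves all weak equivalences.
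\end{cor}

In particular, a model for the base need not be given in advance. Applying Corollary~\ref{c:point} to the base and then Corollary~\ref{c:fib}, we obtain:

\begin{cor}
Every biCartesian fibration whose base and fibers are locally small and bicomplete is presented by a model fibration between model categories.
\end{cor}

\subsection{The properness hypothesis}

The implication (2)$\Rightarrow$(1) of Theorem~\ref{t:main} removes properness from Theorem~\ref{t:HP}, in the following sense.

\begin{cor}
For every relative functor $\F:\M\to\ModCat$ there is a proper relative functor $\F'$ on the same base with $\F'_\infty\simeq\F_\infty$. The unstraightening of $\F_\infty$ is therefore presented by the model category $\int_\M\F'$.
\end{cor}

We end by showing that the passage from $\F$ to $\F'$ cannot be avoided, even if one is allowed to choose the cofibrations and fibrations of $\int_\M\F$ freely.

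\begin{example}\label{e:none}
Let $k$ be a field and let $\Lambda=k[x]\otimes k[y]/(y^2)$ be the Koszul dg-algebra, with $|x|=0$, $|y|=1$ and $dy=x$. The quasi-isomorphism $\Lambda\to k$ induces a Quillen equivalence $L_0\dashv R_0$ between the projective model categories of dg-modules, with $L_0=k\otimes_\Lambda(-)$. The module $N=\Lambda/(x)$ has two-dimensional homology, and hence so does $L_0(N^{\cof})$, whereas $L_0N=k$. So $L_0$ does not preserve weak equivalences. It follows that
$$L=L_0\times R_0^{\op}\ \dashv\ R_0\times L_0^{\op}=R$$
is a Quillen equivalence between pointed model categories in which neither adjoint preserves weak equivalences. Regard it as a relative functor $\F$ on $\M=\{s\to t\}$, where all maps are weak equivalences and cofibrations.

Suppose that $\int_\M\F$ had a model structure with the integral weak equivalences. Factor the weak equivalence $u:(s,0)\to(t,0)$ as a trivial cofibration followed by a trivial fibration.

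If the middle object lies over $t$, then $u$ is a retract of the trivial cofibration. All its pushouts $(s,X)\to(t,LX)$ are then weak equivalences. This says that $L(X^{\cof})\to LX$ is always a weak equivalence, so $L$ preserves weak equivalences.

If the middle object lies over $s$, then $u$ is a retract of the trivial fibration. All its pullbacks $(s,RY)\to(t,Y)$ are then weak equivalences. Since $L\dashv R$ is a Quillen equivalence, this says that $RY\to R(Y^{\mathrm{fib}})$ is always a weak equivalence, so $R$ preserves weak equivalences.

Both cases are impossible, so no such model structure exists.
\end{example}

\end{document}
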